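\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dev}[1]{[\![#1]\!]}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
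\newtheorem{remark}{Remark}

\begin{document}

\title{Load Balancing Under Compatibility Constraints:\\ The Exact Order of the Meanfield Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ servers under the JSQ($d$) policy, where a bipartite graph $G$ specifies which servers may process which task types. Rutten and Mukherjee gave sufficient conditions on $G$ for the steady-state occupancy to approach the meanfield fixed point of the fully flexible system, with an error bound that decays like a power of the logarithm of the degree. We determine the order of this error for every graph.

We introduce an explicit local quantity $\delta(G)$, the \emph{defect}, which measures how unevenly the servers are sampled and how often the same pairs are sampled together. For every fixed load $\lambda<1$, every $d\geq2$, and every graph on which the system is stable, the bias of the meanfield approximation lies between two constant multiples of $\delta(G)$. Hence the approximation is asymptotically valid in steady state \emph{if and only if} $\delta(G_N)\to0$. For subcritical graphs, the expected $\ell_1$-distance between the occupancy and the fixed point is of exact order $\delta(G)+N^{-1/2}$.
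\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Under the JSQ($d$) policy, an arriving task inspects $d\geq 2$ random servers and joins the shortest of their queues. If every server can process every task and the load per server is $\lambda<1$, then the steady-state fraction of servers with at least $k$ tasks converges, as the system grows, to
\begin{equation}\label{eq:qstar}
 q_k^*=\lambda^{(d^k-1)/(d-1)},
\end{equation}
see \cite{VDK96,Mit01}. In a data center, a server holds the data for only a few task types, and a task can sample only among the servers that hold its data. One would like to know which compatibility graphs preserve \eqref{eq:qstar}, and what a given graph costs.

Rutten and Mukherjee \cite[Theorem 3.1]{RM23}\footnote{We mean the main theorem for deterministic graphs. In the arXiv version the exponent of the fixed point is misprinted; \eqref{eq:qstar} is the fixed point of the differential equations stated there.} proved that \eqref{eq:qstar} persists if the graphs are \emph{proportionally sparse}, an expansion property, and satisfy a \emph{subcriticality condition}. They later dispensed with expansion \cite{RM24}. Suppose that servers are sampled with replacement. Let $\rho_v$ be the relative frequency with which server $v$ is sampled, put $\phi_\infty=\max_v|\rho_v-1|$, and let $\gamma$ be the average inverse degree of the task types. If $\lambda\max_v\rho_v$ is bounded away from one, Theorem 3.1 in the arXiv version of \cite{RM24} states that the steady-state occupancy satisfies
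\begin{equation}\label{eq:old}
 \sum_k\E(q_k-q_k^*)^2\leq \frac{c}{\big(\ln(1/\max\{\phi_\infty^2,\gamma\})\big)^{\alpha}}
\end{equation}
for some $c,\alpha>0$. To our knowledge this is the strongest earlier result for general graphs. It leaves open both the true size of the error and the exact class of graphs for which the error vanishes. We answer both questions.

\subsection{Our contributions}

Our results are stated in terms of the defect $\delta(G)$, see Definition~\ref{def:defect}. They hold for sampling with or without replacement and for any number of task types.\\

\noindent\textbf{(1) An upper bound for every stable graph.}
We prove that $\sup_k|\E q_k-q_k^*|\leq C\delta(G)$, with $C$ depending only on $\lambda$ and $d$. No expansion, degree bound, or margin of stability is assumed. In the setting of \eqref{eq:old} we have $\delta(G)\leq C(\phi_\infty^2+\gamma)$. Coupling the queues with independent birth--death chains would give an error of order $\sqrt\delta$. To reach $\delta$, we couple them simultaneously with the meanfield equilibria at all nearby loads and integrate over the load.\\

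\noindent\textbf{(2) A matching lower bound for every stable graph.}
We prove that $\sup_k|\E q_k-q_k^*|\geq c\delta(G)$, at each fixed load and without assuming that $G$ is close to regular. The difficulty is to exclude cancellation, both between different parts of the graph and between the effects of uneven sampling and of correlations. We separate these effects by examining long queues, and then apply an entropy inequality. Together, (1) and (2) characterize the graph sequences with the meanfield steady state.

\subsection{Related works}

Load balancing on graphs was studied in \cite{MBL18,BMW19,WZS20,RM23,RM24}, where sufficient conditions for various limit theorems are given. In the converse direction, Goldsztajn and Ferragut \cite{GF25} prove geometric lower bounds on the tail of the occupancy when certain average degrees stay bounded. Stability criteria go back to \cite{FC98,Bra11}. For tasks arriving on the edges of a graph, stability and the maximum load are studied in \cite{OSZ26}.

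For exchangeable systems, a steady-state bias of order $1/N$ is known \cite{LM07,Gas17}. Ying \cite{Yin26} treats heterogeneous agents that interact through a global field. For Markov processes on networks over a \emph{finite} time horizon, the Frobenius norm of the interaction matrix is known to control the meanfield error \cite{HK22}, and Keliger and R\'ath \cite{KR24} give corresponding lower bounds for particular processes. One term of our defect is a truncated version of this norm. Keliger \cite{Kel21} characterizes transient meanfield behavior by quasi-randomness.

Several of our tools are borrowed. Monotone couplings for JSQ($d$) appear in \cite{LM07,RM24}, and a coupling with independent queues in \cite{BMW19}. That order preservation and conservation of mass yield an $L^1$-contraction is the principle of Crandall and Tartar \cite{CT80}. Comparison with a whole family of equilibria comes from Kruzhkov \cite{Kru70} and its use for attractive particle systems \cite{Rez91}. We also use correlation inequalities in the style of Harris \cite{Har77} and Newman \cite{New80}. The final step is inspired by entropy proofs of Sidorenko-type inequalities \cite{Sze14}.

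\subsection{Notation and organization}

Section~\ref{sec:model} defines the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves the main theorem. Statements marked $(\bigstar)$ are proved in the appendices.

For a function $h$ on the servers, $\av h=N^{-1}\sum_vh_v$. We set $\Phi(a)=\min(a^2,|a|)$. This function is within constant factors of a convex function, and $\Phi(a+b)\leq4\Phi(a)+4\Phi(b)$. The positive constants $c,C$ depend only on $\lambda$ and $d$, unless indicated otherwise, and $a\asymp b$ means $cb\leq a\leq Cb$. The symbol $\ve_k$ denotes any nonnegative sequence bounded by $C\exp(-cd^k)$. All of these may change from line to line.

\section{Model description}\label{sec:model}

Let $G$ be a bipartite graph between a set $V$ of $N$ servers and a set $W$ of $M$ task types. Type $w$ has a nonempty neighborhood $\cN_w\subseteq V$ and arrives as a Poisson process of rate $\lambda N/M$, where $\lambda\in(0,1)$. Service times are exponential with mean one, buffers are infinite, and all these variables are independent. A task of type $w$ samples $d\geq2$ servers uniformly from $\cN_w$ and joins a shortest sampled queue, with ties broken at random. Sampling may be without replacement, as in \cite{RM23}, or with replacement, as in \cite{RM24}.

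Write the sample of a typical task, in random order, as $U=(U_1,\dots,U_d)$, and let $\mu$ be its law on $V^d$. If sampling is without replacement and $|\cN_w|<d$, the sample is all of $\cN_w$, padded with uniform repetitions. \emph{We use only that $\mu$ is exchangeable}, so unequal arrival rates are also covered. For a measure $\nu$ on $V^d$, we write $\nu(h)$ for the integral of $h$ and $\nu_v(h)=N\nu(h\one\{U_1=v\})$.

In the state $x\in\mathbb N^V$, tasks join server $v$ at rate
\begin{equation}\label{eq:b}
 b_v(x)=\lambda d\,\mu_v\Big(\int_0^1\prod_{l=2}^d\big(\one\{x_{U_l}>x_v\}+t\one\{x_{U_l}=x_v\}\big)\,dt\Big),
\end{equation}
which is nondecreasing in $x_u$ for $u\neq v$. Define
\[
 a_k(x)=\mu\big(\min_jx_{U_j}\geq k\big),\qquad
 \Lambda=\max_{\emptyset\neq S\subseteq V}\frac{\lambda N\mu(S^d)}{|S|}.
\]
Then
\begin{equation}\label{eq:flux}
 \av{b(x)\one\{x\geq k\}}=\lambda a_k(x)\leq\Lambda\av{\one\{x\geq k\}}.
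\end{equation}
We call the system \emph{stable} if $\Lambda<1$. This is equivalent to ergodicity (cf.\ \cite{FC98}). Indeed, by \eqref{eq:flux} the drift of $\sum_vx_v(x_v+1)/2$ is at most $\lambda N-(1-\Lambda)\sum_vx_v$, so $\Lambda<1$ gives ergodicity and finite means. Conversely, in a steady state the tasks confined to $S$ must arrive at a rate below $|S|$.

For a stable system, $X$ denotes the stationary queue length vector. The occupancy is $\qq=(q_k)_{k\geq1}$ with $q_k=\av{\one\{X\geq k\}}$, and its bias is $\Delta_k=\E q_k-q_k^*$.

\section{Main results}\label{sec:main}

\subsection{Arbitrary deterministic graphs}

\begin{definition}[Defect]\label{def:defect}
Let $\rho_v=N\mu(U_1=v)$ and $K_{uv}=N\mu(U_1=u,U_2=v)$. The defect of $G$ is $\delta=\delta(G)=\phi+\kappa$, where
\[
 \phi=\frac1N\sum_v\Phi(\rho_v-1),\qquad
 \kappa=\frac1N\sum_vK_{vv}+\frac1N\sum_{u\neq v}\Phi(K_{uv}).
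\]
\end{definition}

The matrix $K$ is symmetric with row sums $\rho_v=\frac NM\sum_{w:v\in\cN_w}|\cN_w|^{-1}$, and $\av\rho=1$. Thus $\phi$ measures uneven sampling, and $\kappa$ measures how much the sampling concentrates on few pairs. Always $0<\delta\leq3$.

\begin{theorem}\label{th:main}
Fix $\lambda\in(0,1)$ and $d\geq2$. There are constants $c,C,k_0$, depending only on $\lambda$ and $d$, such that every stable system satisfies
\begin{equation}\label{eq:main}
 c\,\delta(G)\leq\max_{k\leq k_0}|\E q_k-q_k^*|\leq\sup_k|\E q_k-q_k^*|\leq C\,\delta(G),
\end{equation}
as well as $\sup_k\E|q_k-q_k^*|\leq C\sqrt{\delta(G)}$.

Moreover, if $\Lambda\leq\Lambda_0<1$, then, with constants that also depend on $\Lambda_0$,
\begin{equation}\label{eq:main2}
 \|\E\qq-\qq^*\|_1\asymp\delta(G)\qquad\text{and}\qquad
 \E\|\qq-\qq^*\|_1\asymp\delta(G)+N^{-1/2}.
\end{equation}
\end{theorem}

The following characterization is immediate.

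\begin{corollary}\label{cor:iff}
For a sequence of stable systems with $N\to\infty$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $\delta(G_N)\to0$;
\item $\E q_k\to q_k^*$ for every $k$;
\item $q_k\to q_k^*$ in probability for every $k$.
\end{enumerate}
If $\limsup\Lambda<1$, they are also equivalent to $\E\|\qq-\qq^*\|_1\to0$.
\end{corollary}

\begin{remark}
Condition (i) does not involve $\lambda$. Hence, if the meanfield approximation is valid at one load, it is valid at every load at which the systems are stable.
\end{remark}

\subsection{Specific graph classes}

Let $\gamma=M^{-1}\sum_w|\cN_w|^{-1}$.

\begin{proposition}[$\bigstar$]\label{prop:graphs}
With replacement, $\delta\asymp\phi+\gamma$. Without replacement, $\delta\leq C(\phi+\gamma)$. Proportional sparsity implies $\delta(G_N)\to0$, and the subcriticality condition of \cite{RM23} implies $\limsup\Lambda\leq\lambda$.
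\end{proposition}

Corollary~\ref{cor:iff} therefore contains the steady-state limit of \cite{RM23}. Since $\phi\leq\phi_\infty^2$ and $\Lambda\leq\lambda\max_v\rho_v$, Theorem~\ref{th:main} replaces the right side of \eqref{eq:old} by $C(\phi_\infty^2+\gamma+N^{-1/2})$, and does so for the $\ell_1$-distance.

\begin{remark}[Regular graphs]
Suppose that all types have degree $D$ and all servers have degree $D'$. Then $\rho\equiv1$ and $\Lambda\leq\lambda$. With replacement, the bias is of exact order $1/D$, whatever the geometry of the graph. Without replacement, if $D\geq d$ and any two servers share at most one type, it is of exact order $1/(DD')$. So the types need not have large degrees. For example, if $d=2$ and the types are the edges of any $D'$-regular graph on the servers, the bias is of order $1/D'$. This is consistent with \cite{GF25}, where the arrival rate per type is bounded below.
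\end{remark}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:mono} and~\ref{sec:coupling} set up the tools. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the lower bound. They are combined in Section~\ref{sec:final}.

Let $r_v$ be the $\mu_v$-mass of the samples with a repeated entry, and let $\sigma_v^2=\sum_{u\neq v}K_{uv}^2\leq\rho_v^2$. For $2\leq A\leq\infty$, let $\mu^A$ be the restriction of $\mu$ to samples whose entries are distinct and have $\rho\leq A$. We use the following consequences of Definition~\ref{def:defect} freely:
\begin{equation}\label{eq:basic}
\begin{gathered}
 \av{\rho\one_{\rho>2}}\leq2\phi,\qquad \av{\rho\one_S}\leq2\av{\one_S}+2\phi,\qquad \av r\leq d^2\kappa,\qquad \av{\sigma^2\one_{\rho\leq A}}\leq A\kappa,\\
 1-\mu^A(1)\leq d^2\kappa+d\av{\rho\one_{\rho>A}}\leq C\delta.
\end{gathered}
\end{equation}
Write $J_{v,k}=\one\{X_v\geq k\}$, $p_k(v)=\E J_{v,k}$, and $F_k(\uu)=\E\prod_jJ_{u_j,k}$. Level crossing gives
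\begin{equation}\label{eq:balance}
 p_{k+1}(v)-p_{k+2}(v)=\E[b_v(X);X_v=k],\qquad \E q_{k+1}=\lambda\E a_k(X)=\lambda\mu(F_k).
\end{equation}

\subsection{Monotonicity and positive correlations}\label{sec:mono}

Give each server $v$ independent unit-intensity Poisson processes of birth marks on $\mathbb R\times\mathbb R_+$ and death marks on $\mathbb R$. Let $\cF_v$ be the $\sigma$-field they generate. A birth mark $(t,z)$ adds a task at $v$ if $z\leq b_v(X(t-))$, and a death mark removes a task if there is one. This construction preserves the coordinatewise order. Starting from the empty state at time $-n$ and letting $n\to\infty$ gives the stationary process as a function of the marks.

The state is increasing in the birth marks and decreasing in the death marks. By the Harris inequality for Poisson processes \cite[Theorem 20.4]{LP17}, any two bounded functionals with this monotonicity have nonnegative covariance. Hence $X$ is \emph{associated}: bounded increasing functions of $X$ are nonnegatively correlated. The same holds for the state at a fixed time, started from any deterministic state. In particular $F_k(\uu)\geq\prod_jp_k(u_j)$. For increasing indicators $h,y_1,\dots,y_n$, the function $\sum_iy_i-\prod_iy_i$ is increasing, so
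\begin{equation}\label{eq:newman}
 \Cov\Big(h,\prod_iy_i\Big)\leq\sum_i\Cov(h,y_i).
\end{equation}
The next lemma carries information from level $k$ to level $k+1$.

\begin{lemma}[$\bigstar$]\label{lem:up}
Let $0<\epsilon\leq1$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\mu_v(F_k\geq\pi)\geq\epsilon$, then $p_{k+1}(v)\geq c\epsilon\pi$.
\item Let $u\neq v$. If the samples that begin with $(u,v)$ and have $p_k\geq\pi$ at every entry have mass at least $\epsilon/N$, then $\E J_{u,k+1}J_{v,k+1}\geq c\epsilon^2\pi^{2d-2}$.
\item Let $k,n\geq1$, and let $h$ be an increasing indicator that depends on at most $d$ servers, all with $\rho\leq2$. Then, with $c_n>0$ depending only on $n,\lambda,d$,
\[
 \Cov(J_{v,k+1},h)\geq c_n\,\mu^2_v\Big(\Cov\big(J_{v,k+n}\vee\textstyle\prod_jJ_{U_j,k},\,h\big)\Big).
\]
\end{enumerate}
\end{lemma}

\subsection{A coupling construction}\label{sec:coupling}

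A \emph{reference family} consists of bounded rates $\beta^s_{v,j}\geq0$, for $|s|\leq\eta\leq1$, that are nondecreasing in $s$ and satisfy $\limsup_j\beta^s_{v,j}<1$. Let $Y_v^s$ be the stationary birth--death chain with birth rates $\beta^s_{v,j}$ and unit death rate, driven by the marks of server $v$. It is $\cF_v$-measurable and nondecreasing in $s$. Put $I^s_{v,k}=\one\{Y^s_v\geq k\}$. We require constants $L_k\leq C$ such that
\[
 \pro(I^s_{v,k}\neq I^{-s}_{v,k})\leq L_ks\qquad(0\leq s\leq\eta).
\]
Our measure of the distance between $X$ and the family is
\[
 \chi^s_{v,k}=\one\{X_v\geq k>Y^s_v\}+\one\{Y_v^{-s}\geq k>X_v\},\qquad
 m_{v,k}=\E\int_0^\eta\chi^s_{v,k}\,ds,\qquad \cM_k=\av{m_k}.
\]
Note that $\cM_0=0$. The extent to which the family fails to enclose the true rates is measured by
\[
 e_k(s)=\Big\langle\E\big[(b_v(Y^s)-\beta^s_{v,Y_v^s})^+I^s_{v,k}\big]+\E\big[(\beta^{-s}_{v,Y^{-s}_v}-b_v(Y^{-s}))^+I^{-s}_{v,k}\big]\Big\rangle .
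\]

\begin{lemma}\label{lem:compare}
For $0<s\leq\eta$ and $k\geq0$,
\begin{align*}
 \av{\E\chi^s_{k+1}}&\leq\lambda\E\big[a_k(X)-a_k(X\wedge Y^s)+a_k(Y^{-s})-a_k(X\wedge Y^{-s})\big]+e_k(s)\\
 &\leq d\av{\rho\,\E\chi_k^s}+e_k(s).
\end{align*}
\end{lemma}

\begin{proof}
Consider the drift of $\sum_v(x_v\vee k-y_v\vee k)^+$ under the joint dynamics of $(X,Y^s)$. Deaths contribute $-\#\{v:x_v\geq k+1>y_v\}$. Put $c_v(x)=b_v(x)\one\{x_v\geq k\}$ and $c'_v=\beta^s_{v,y_v}\one\{y_v\geq k\}$. Births at $v$ contribute $c_v(x)-c'_v$, $(c_v(x)-c'_v)^+$, or $0$, according as $x_v>y_v$, $x_v=y_v$, or $x_v<y_v$.

By monotonicity, $c_v(x\wedge y)\leq c_v(y)$ when $x_v\geq y_v$, and $c_v(x\wedge y)\leq c_v(x)$ when $x_v\leq y_v$. So in all three cases the contribution is at most
\[
 c_v(x)-c_v(x\wedge y)+(c_v(y)-c'_v)^+.
\]
Sum over $v$ using \eqref{eq:flux}. The expected drift is zero, since the means are finite and the rates are bounded. This bounds the first half of $\chi^s_{k+1}$.

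For the second half use $\sum_v(y_v\vee k-x_v\vee k)^+$ and $Y^{-s}$. Births at $v$ then contribute at most $c_v(y)-c_v(x\wedge y)+(c'_v-c_v(y))^+$. The last inequality of the lemma is a union bound over the sample.
\end{proof}

To estimate $e_k(s)$ we need the concentration of the rates in a product environment. Let $b_v^\infty$ be given by \eqref{eq:b} with $\mu^\infty$ in place of $\mu$, so that $0\leq b_v-b_v^\infty\leq dr_v$. Throughout, $\alpha=2+1/d$.

\begin{lemma}[$\bigstar$]\label{lem:rate}
Let $(Y_u)_{u\neq v}$ be independent, and let $Z$ be $b_v^\infty(Y)$, evaluated with $Y_v=j$, minus its mean. Then $\E|Z|^\alpha\leq C\sigma_v^\alpha\max_u\pro(Y_u\geq j)^{d-1}$.
\end{lemma}

We next show that $\cM_k$ controls quantities that are quadratic in the discrepancy $D_{v,k}=J_{v,k}-I^0_{v,k}$. Set
\[
 D^\flat_{v,k}=D_{v,k}\one\{I^\eta_{v,k}\neq I^{-\eta}_{v,k}\},\qquad J^\flat_{v,k}=I^0_{v,k}+D^\flat_{v,k}.
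\]
Then $J^\flat\leq I^\eta$ and $|J-J^\flat|=\chi^\eta\leq\eta^{-1}\int_0^\eta\chi^sds$.

\begin{lemma}[$\bigstar$]\label{lem:second}
Let $2\leq A<\infty$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $Z$ is independent of $\cF_v$, then $\E|D^\flat_{v,k}Z|\leq2(L_km_{v,k}\E Z^2)^{1/2}$. In particular, $(\E|D_{v,k}|)^2\leq C_\eta m_{v,k}$.
\item Summing over $u\neq v$ with $\rho_u,\rho_v\leq A$,
\[
 \frac1N\sum K_{uv}\E|D^\flat_{v,k}D^\flat_{u,l}|\leq C_A\big(\sqrt{L_l}\,\cM_k+\sqrt{L_k}\,\cM_l+\sqrt{L_kL_l}\,\kappa\big).
\]
\item If $\av{(\E I^0_k-q_k^*)^2}\leq C'\delta$, then
\[
 \E\Big|\mu^A\Big(\prod_jJ^\flat_{U_j,k}-\prod_jI^0_{U_j,k}\Big)-d(q_k^*)^{d-1}\av{D_k^\flat}\Big|
 \leq C_{A,C'}\sqrt{L_k}\big(\sqrt{\cM_k\delta}+\cM_k+\kappa\big).
\]
\end{enumerate}
\end{lemma}

\subsection{The upper bound}\label{sec:upper}

Here we use the \emph{homogeneous family}. Fix $\eta=\min(1,\frac12\ln(1/\lambda))$ and set
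\[
 q_k^s=(\lambda e^s)^{(d^k-1)/(d-1)},\qquad
 \beta^s_{v,j}=\beta_j^s=\lambda e^s\sum_{i=0}^{d-1}(q^s_j)^i(q^s_{j+1})^{d-1-i}.
\]
Detailed balance gives $\pro(Y_v^s\geq k)=q_k^s$, and we may take $L_k=2d^kq_k^\eta=\ve_k$. Define
\[
 \theta_k=\lambda\mu\big(X_{U_j}\geq k>Y^\eta_{U_j}\text{ for all }j\big),\qquad \Theta_k=\E\theta_k .
\]
By the definition of $\Lambda$, we have $\Theta_k\leq\Lambda\av{\E\chi_k^\eta}\leq\Lambda\cM_k/\eta$.

\begin{proposition}\label{prop:upper}
For every stable system and all $k$, we have $\cM_k+|\Delta_k|\leq C\delta$ and
\begin{equation}\label{eq:rec}
 \cM_{k+1}\leq\eta\Theta_k+\ve_k\delta,\qquad |\Delta_{k+1}-\Theta_k|\leq\ve_k\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the residual.} We claim that
\begin{equation}\label{eq:resid}
 \int_0^\eta e_k(s)\,ds\leq\ve_k\delta .
\end{equation}
Servers with $\rho_v>2$ contribute at most $Cq_k^\eta\phi$. Let $\rho_v\leq2$. On $\{Y_v^{\pm s}=j\}$ we have $b_v(Y^{\pm s})=\rho_ve^{\mp s}\beta_j^{\pm s}+Z+O(r_v)$, with $Z$ as in Lemma~\ref{lem:rate}. The corresponding positive part in $e_k(s)$ is therefore at most
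\[
 Cr_v+C\big(3|\rho_v-1|-s/4\big)^++\big(|Z|-s\beta_j^{\pm s}/4\big)^+ .
\]
The middle term integrates over $s$ to at most $C\Phi(\rho_v-1)$. For the last term use $(z-g)^+\leq z^\alpha g^{1-\alpha}$ and $\beta_j^{\pm s}\geq c(q_j^{\pm s})^{d-1}$. After multiplication by $\pro(Y_v^{\pm s}=j)$, its mean is at most $C(q_j^\eta)^{1/d}\min(\sigma_v,\sigma_v^\alpha s^{1-\alpha})$. The minimum integrates to at most $C\sigma_v^2$. Summing over $j\geq k$ and averaging over $v$ proves \eqref{eq:resid}.

\emph{Step 2: an auxiliary bound.} Let $Z_v=\sum_uK_{vu}I^\eta_{u,l}$. We claim that
\begin{equation}\label{eq:R}
 \cR_{k,l}:=\Big\langle\E\Big[Z_v\int_0^\eta\chi^s_{v,k}\,ds\Big]\Big\rangle\leq\ve_l(\cM_k+\delta).
\end{equation}
Put $\pi=q_l^\eta$. If $\rho_v>2$, use $\E Z_v=\pi\rho_v$. Otherwise $Z_v$ has mean at most $2\pi$ and variance at most $\pi(\sigma_v^2+2K_{vv})$. Hence $\E(Z_v-2\pi-\sqrt\pi)^+\leq\sqrt\pi(\sigma_v^2+2K_{vv})$, and \eqref{eq:R} follows.

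\emph{Step 3: the bound on $\cM_k$.} Take a sample that contributes to the first bound in Lemma~\ref{lem:compare} but not to $\theta_k$. We claim that it has positions $j\neq l$ with $\chi^s_{U_j,k}I^\eta_{U_l,k}=1$. This is clear if all its entries have $I^\eta=1$. Otherwise all entries have $X\geq k$, and we choose $j$ with $I^\eta=0$ and $l$ with $I^\eta=1$. Integrating over $s$ gives
\[
 \cM_{k+1}\leq\eta\Theta_k+d^2\cR_{k,k}+\ve_k\delta\leq\eta\Theta_k+\ve_k(\cM_k+\delta)\leq(1+\ve_k)\cM_k+\ve_k\delta .
\]
Hence $\cM_k\leq C\delta$, and the first half of \eqref{eq:rec} follows.

\emph{Step 4: the bias.} The same case distinction shows that
\[
 \E\Big|\lambda a_k(X)-\theta_k-\lambda\mu\Big(\prod_jJ^\flat_{U_j,k}\Big)\Big|\leq d^2\cR_{k,k}/\eta\leq\ve_k\delta.
\]
As $J^\flat\leq I^\eta$, replacing $\mu$ by $\mu^2$ costs at most $Cq_k^\eta\delta$. Apply Lemma~\ref{lem:second}(c), and put $\zeta_k=\lambda d(q_k^*)^{d-1}$. Replacing $D^\flat$ by $D$ costs at most $\zeta_k\cM_k/\eta$. We obtain
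\begin{equation}\label{eq:lin}
 \E\Big|\lambda a_k(X)-\theta_k-\lambda\mu^2\Big(\prod_jI^0_{U_j,k}\Big)-\zeta_k\av{D_k}\Big|\leq\ve_k\delta .
\end{equation}
The third term has mean $q^*_{k+1}\mu^2(1)$, and $\E\av{D_k}=\Delta_k$. By \eqref{eq:balance}, $|\Delta_{k+1}-\Theta_k-\zeta_k\Delta_k|\leq\ve_k\delta$. Since $\Theta_k\leq C\delta$ and $\zeta_k=\ve_k$, the remaining assertions follow.
\end{proof}

The lower bound needs the following by-product.

\begin{lemma}[$\bigstar$]\label{lem:cov}
Summing over $u\neq v$ with $\rho_u,\rho_v\leq2$, we have, for all $k$ and $l$,
\[
 \frac1N\sum K_{uv}\Cov(J_{v,l},J_{u,k})\leq C\cM_l+\ve_l\delta.
\]
\end{lemma}

\subsection{The lower bound}\label{sec:lower}

Suppose that the first inequality in \eqref{eq:main} fails for all $c$ and $k_0$. Then there is a sequence of stable systems along which
\begin{equation}\label{eq:hyp}
 \Delta_k=o(\delta)\qquad\text{for every fixed }k .
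\end{equation}
We will show that $\kappa=o(\delta)$ and then that $\phi=o(\delta)$, which is absurd. In this section, limits are taken along the sequence, and $\widehat a=\limsup a/\delta$. Inequalities are asserted for fixed $k$ and all sufficiently late members of the sequence.

Put $f_k=p_k/q_k^*$ and $t_k=q^*_{k+1}/q_k^*=\lambda^{d^k}$. For a function $h$ on $V$, let
\[
 \dev h=\av{\Phi(h-1)}+|\av h-1|,\qquad H_k=\dev{f_k}.
\]
For functions on $V^d$ use the same notation, with $\mu$ in place of the uniform measure.

\begin{lemma}[$\bigstar$]\label{lem:dev}
Let $B\geq2$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\dev h\leq C(\dev{h'}+\|h-h'\|_{L^1})$ and $\dev{h\wedge B}\leq C\dev h$. If at most $2^d+1$ coefficients $c_i\in[-d,d]$ sum to one, then $\dev{\sum c_ih_i}\leq C\sum|c_i|\dev{h_i}$.
\item If $0\leq h_j\leq B$ on $V$, then $\dev{\prod_jh_j(U_j)}\leq C_B(\phi+\sum_j\dev{h_j})$.
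\item For $Z$ on $V^d$, the function $h_v=\mu_v(Z)$ satisfies $\dev h\leq C(\dev Z+\phi)$.
\end{enumerate}
\end{lemma}

For the homogeneous family, \eqref{eq:rec} and \eqref{eq:hyp} give $\cM_k\leq\ve_k\delta$. Also
\[
 m_{v,k}\geq\int_0^\eta\big[(p_k(v)-q_k^s)^++(q_k^{-s}-p_k(v))^+\big]ds\geq cd^{-k}q_k^*\,\Phi(f_k(v)-1),
\]
and $\av{f_k}=1+o(\delta)$. Therefore
\begin{equation}\label{eq:apriori}
 q_k^*\widehat H_k\leq\ve_k .
\end{equation}
Let $\bar F_k=F_k/(q_k^*)^d$. By \eqref{eq:balance}, $\mu(\bar F_k)=\av{f_{k+1}}=1+o(\delta)$. Lemma~\ref{lem:dev}(b) then gives
\begin{equation}\label{eq:excess}
 \mu\Big(\bar F_k-\prod_j(f_k(U_j)\wedge2)\Big)\leq C(H_k+\delta),
\end{equation}
and the integrand is nonnegative by association.

\subsubsection{Regularity of the tails}

We first improve \eqref{eq:apriori} from a doubly exponential bound to an exponential one. As a consequence, pairs with small $K_{uv}$ contribute negligibly to $\kappa$.

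\begin{proposition}\label{prop:tail}
We have $\widehat H_k\leq C^k$. Moreover, for all large $k$ and all $\tau>0$,
\begin{equation}\label{eq:light}
 \frac1N\sum_{u,v}K_{uv}\min(K_{uv},\tau)\leq C^k(q_k^*+\tau)\delta .
\end{equation}
\end{proposition}

\begin{proof}
We use constants $n$ and $B\geq2$, chosen below in terms of $\lambda$ and $d$. Let $k$ be large in terms of them.

\emph{Step 1: good samples.} Let $\nu$ be the restriction of $\mu^2$ to samples with $\frac12\leq f_k\leq2$ at every entry. Then $1-\nu(1)\leq C(H_k+\delta)$. With $y_U=\prod_{l\geq2}J_{U_l,k}$, define
\[
 \omega_v=\frac{\nu_v(\Cov(J_{v,k},y_U))}{(q_k^*)^d}+\frac{\nu_v(\Cov(J_{v,k+n},y_U))}{q^*_{k+2}} .
\]
By \eqref{eq:excess}, the first term has average at most $C(H_k+\delta)$. By \eqref{eq:newman} and Lemma~\ref{lem:cov}, the second has average at most $\ve_{k+n}\delta/q^*_{k+2}$. Fix $n$ so that this is at most $C\delta$ for all $k$. Thus $\av\omega\leq C(H_k+\delta)$.

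Call $v$ \emph{good} if $\nu_v(1)\geq\frac12$, $f_{k+1}(v)\leq B$, and $\omega_v\leq1$. A good server has $\rho_v\leq2$ and $\frac12\leq f_k(v)\leq2$. It also has $f_{k+1}(v)\geq c$, by Lemma~\ref{lem:up}(a). Let $\mathcal G$ be the set of samples with distinct good entries. By Markov's inequality and \eqref{eq:basic},
\begin{equation}\label{eq:bad}
 \mu(\mathcal G^c)\leq C(H_k+\delta+H_{k+1}/B),
\end{equation}
with $C$ independent of $B$.

\emph{Step 2: correlations propagate upward.} Let $v$ be good, and put $J=J_{v,k}$ and $J''=J_{v,k+n}$. Then $\pi:=\E J''/\E J\leq2Bt_k\leq\frac12$. Let $y,h$ be increasing indicators and $Q=J''\vee Jy=Jy+J''-J''y$. Association and \eqref{eq:newman} give
\[
 \E J''yh\leq\pi\,\E Jyh+\Cov(J'',y)+\Cov(J'',h),\qquad \E Jyh\geq\E y\,\E Jh,
\]
and also $\E Q\leq(1-\pi)\E J\,\E y+\Cov(J,y)+\E J''$. Combining these,
\begin{equation}\label{eq:Q}
 \Cov(Q,h)\geq\tfrac12\E y\,\Cov(J,h)-\Cov(J,y)\,\E h-\Cov(J'',y).
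\end{equation}

Write $\bar J_{u,l}=J_{u,l}/q_l^*$. For $S\subseteq\{1,\dots,d\}$, let
\[
 \bar F^S(\uu)=\E\prod_{j\in S}\bar J_{u_j,k+1}\prod_{j\notin S}\bar J_{u_j,k},\qquad
 \cE^S(\uu)=\bar F^S(\uu)-\prod_{j\in S}f_{k+1}(u_j)\prod_{j\notin S}f_k(u_j)\geq0 .
\]
Fix $\uu\in\mathcal G$ and $j\notin S$. Let $v=u_j$, and let $\bar h$ be the product of the other $d-1$ factors in $\bar F^S$. Insert \eqref{eq:Q}, with $y=y_U$, into Lemma~\ref{lem:up}(c), keeping only the part $\nu$ of $\mu^2$. On the support of $\nu$ we have $\E y_U\geq(q_k^*/2)^{d-1}$. After normalization,
\[
 \Cov(\bar J_{v,k},\bar h)\leq C\Cov(\bar J_{v,k+1},\bar h)+C\omega_v(\E\bar h+1).
\]
Let $e\geq0$ be $\E\bar h$ minus the product of the means of its factors, so that $\E\bar h\leq e+B^d$. Then
\[
 \cE^S=\Cov(\bar J_{v,k},\bar h)+f_k(v)e,\qquad \cE^{S\cup\{j\}}=\Cov(\bar J_{v,k+1},\bar h)+f_{k+1}(v)e.
\]
Since $v$ is good, $\cE^S\leq C\cE^{S\cup\{j\}}+C_B\omega_v$. Iterate until $S$ is the full set, and apply \eqref{eq:excess} at level $k+1$. This yields
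\begin{equation}\label{eq:mixed}
 \mu(\cE^S\one_{\mathcal G})\leq C_B(H_k+H_{k+1}+\delta)\qquad\text{for all }S.
\end{equation}

\emph{Step 3: a recursion.} Compare $\bar F^S\one_{\mathcal G}$ in $L^1(\mu)$ with the product of the factors $f_k\wedge2$ and $f_{k+1}\wedge B$. Lemma~\ref{lem:dev} and \eqref{eq:excess}, \eqref{eq:bad}, \eqref{eq:mixed} give
\[
 \dev{\bar F^\emptyset\one_{\mathcal G}}\leq C(H_k+\delta+H_{k+1}/B),\qquad
 \dev{\bar F^S\one_{\mathcal G}}\leq C_B(H_k+H_{k+1}+\delta).
\]
On $\{X_v=k\}$, the $l$-th factor in \eqref{eq:b} equals $tJ_{U_l,k}+(1-t)J_{U_l,k+1}$. Expanding the product, \eqref{eq:balance} becomes
\[
 f_{k+1}(v)=t_{k+1}f_{k+2}(v)+\mu_v\Big(\sum_Sc_St_k^{|S|}\bar F^S\Big).
\]
Here $c_\emptyset=1$, $|c_S|\leq d$, $\sum_Sc_St_k^{|S|}=1-t_{k+1}$, and the integrand is nonnegative. Let $h$ be the right side with the integral restricted to $\mathcal G$. Then $h\leq f_{k+1}$, so $\|f_{k+1}-h\|_{L^1}\leq\dev h+o(\delta)$. By Lemma~\ref{lem:dev}(a) and (c),
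\[
 H_{k+1}\leq Ct_{k+1}H_{k+2}+C(H_k+\delta+H_{k+1}/B)+C_Bt_k(H_k+H_{k+1}+\delta).
\]
Choose $B$ large, and then $k$ large, to absorb $H_{k+1}$. With $y_k=\widehat H_k+1$, we get
\[
 y_{k+1}\leq C_1y_k+C_1t_{k+1}y_{k+2}\qquad\text{for all large }k.
\]
Suppose that $y_{k+1}>2C_1y_k$ for some large $k$. Then $y_{k+2}>y_{k+1}/(2C_1t_{k+1})\geq2C_1y_{k+1}$, so the same conclusion holds at every later index. Hence $q_l^*y_l$ is bounded below by a positive multiple of $(2C_1)^{-l}$, contradicting \eqref{eq:apriori}. Thus $y_{k+1}\leq2C_1y_k$ for all large $k$, and $\widehat H_k\leq C^k$.

\emph{Step 4: proof of \eqref{eq:light}.} Let $K'_{vu}=\mu_v(\mathcal G\cap\{U_2=u\})$. For a sample in $\mathcal G$ that begins with $(v,u)$, and large $k$,
\[
 \Cov\Big(J_{v,k+n}\vee\prod_jJ_{U_j,k},\,J_{u,k}\Big)\geq F_k(U)(1-p_k(u))-p_{k+1}(v)p_k(u)\geq c(q_k^*)^d .
\]
So Lemma~\ref{lem:up}(c) gives $\Cov(\bar J_{v,k+1},\bar J_{u,k})\geq cK'_{vu}/q_k^*$. By association, $\cE^{\{1\}}\geq cK'_{U_1U_2}/q_k^*$ on $\mathcal G$. Now \eqref{eq:mixed} gives $N^{-1}\sum(K'_{uv})^2\leq C^kq_k^*\delta$, while \eqref{eq:bad} gives $N^{-1}\sum(K_{uv}-K'_{uv})\leq C^k\delta$. Finally, $K\min(K,\tau)\leq4(K')^2+2\tau(K-K')$ entrywise.
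\end{proof}

\subsubsection{Repeated pairs and oversampled servers}

A sample that contains a repetition, a frequently sampled pair, or a heavily sampled server offers fewer than $d$ effective choices. Many such samples would make the tails too heavy.

\begin{proposition}\label{prop:heavy}
We have $\kappa=o(\delta)$ and $\lim_{A\to\infty}\limsup\av{\rho\one_{\rho>A}}/\delta=0$.
\end{proposition}

\begin{proof}
Fix $\tau\in(0,1]$, and let $A\to\infty$ along the sequence in any way. Call a pair $u\neq v$ \emph{heavy} if $K_{uv}\geq\tau$. Call a sample \emph{degenerate} if it contains a repetition, a heavy pair, or an entry with $\rho>A$. We show that the mass $m$ of degenerate samples is $o(\delta)$. This gives the second claim, as $A$ is arbitrary. Together with \eqref{eq:light} it gives $\widehat\kappa\leq C^k(q_k^*+\tau)$, and we let $\tau\to0$ and then $k\to\infty$.

Suppose instead that $m\geq c_1\delta$ along a subsequence. Constants may now depend on $\tau$ and $c_1$. Fix a large even $k$.

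\emph{Step 1: pruning.} Since $\E b_v(X)\leq1$, formula \eqref{eq:b} gives
\[
 \mu\Big(\one\{\rho_{U_1}>A\}\,\pro\big(X_{U_1}<\min_{l\geq2}X_{U_l}\big)\Big)\leq\av{\one_{\rho>A}}/\lambda\leq C\delta/A .
\]
Discard the degenerate samples in which some entry with $\rho>A$ is the strict minimum with probability above $A^{-1/2}$. Their mass is $o(\delta)$.

Let $V'$ be the set of servers with $f_j<\frac12$ for some $j\leq k+1$. By Proposition~\ref{prop:tail}, $|V'|\leq C^kN\delta$. There are at most $N\delta/\tau^2$ heavy pairs. Let $\epsilon=C_2^{-k}$. Whenever a server of $V'$, or a heavy pair, occurs in the remaining degenerate samples but begins a set of them of mass less than $\epsilon/N$, discard all samples that contain it. Each such step removes mass at most $d^2\epsilon/N$. So for $C_2$ large, a permutation-invariant set $\mathcal C$ of mass at least $m/2$ survives.

\emph{Step 2: growth on $\mathcal C$.} Let $\pi_j$ be the minimum of $q_j^*$ and of $p_j(v)$ over the servers occurring in $\mathcal C$. Apply Lemma~\ref{lem:up}(a) to those in $V'$. For $j\leq k$ this gives
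\begin{equation}\label{eq:core}
 \pi_{j+1}\geq\min\big(q^*_{j+1}/2,\ c\epsilon\min_{\mathcal C}F_j\big)\geq c\epsilon\pi_j^d .
\end{equation}
In particular, the $\pi_j$ are bounded away from zero along the sequence.

A sample in $\mathcal C$ with a repetition or with an entry with $\rho>A$ has $F_{j+1}\geq\pi_{j+1}^{d-1}-A^{-1/2}\geq\frac12\pi_{j+1}^{d-1}$. Any other sample in $\mathcal C$ contains a heavy pair, so it has $F_{j+1}\geq c\epsilon^2\pi_j^{2d-2}\pi_{j+1}^{d-2}$ by Lemma~\ref{lem:up}(b) and association. In both cases
\[
 F_{j+1}\geq(c\epsilon)^d\pi_j^{d^2-2}\qquad\text{on }\mathcal C.
\]
Let $z_j=\ln(q_j^*/\pi_j)$, so that $z_0=0$. Since $q^*_{j+2}\leq(q_j^*)^{d^2}$, \eqref{eq:core} gives $z_{j+2}\leq Ck+(d^2-2)z_j$. Hence $z_k\leq Ck(d^2-2)^{k/2}$, which is negligible compared with $d^k$. Consequently, on $\mathcal C$,
\[
 \bar F_{k+1}\geq(c\epsilon)^de^{-d^2z_k}(q_k^*)^{-2}\geq\exp(cd^k).
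\]
But \eqref{eq:excess} gives $\mu((\bar F_{k+1}-2^d)^+)\leq C^k\delta$. As $\mu(\mathcal C)\geq c_1\delta/2$, this is a contradiction for large $k$.
\end{proof}

\subsubsection{Reduction to independent queues}

For a sequence of birth rates $\beta$, let $P_j(\beta)$ be the stationary probability that the chain is at least $j$. Define
\[
 \Psi(\beta^2,\dots,\beta^d)_j=\lambda d\int_0^1\prod_{l=2}^d\big(tP_j(\beta^l)+(1-t)P_{j+1}(\beta^l)\big)dt,\qquad
 \Gamma(\beta)_v=\mu_v^\infty\big(\Psi(\beta_{U_2},\dots,\beta_{U_d})\big).
\]
If the $Y_u$ are independent stationary chains with rates $\beta_u$, then $\Gamma(\beta)_{v,j}$ is the mean of $b^\infty_v(Y)$ evaluated with $Y_v=j$.

\begin{proposition}\label{prop:indep}
There are rates $\tilde\beta=\Gamma(\tilde\beta)$ whose tails $\tilde p_k(v)=P_k(\tilde\beta_v)$ satisfy, for every $k$,
\[
 \av{p_k-\tilde p_k}=o(\delta),\qquad \av{(p_k-\tilde p_k)^2}=o(\delta).
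\]
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} The map $\Gamma$ is monotone, and its values tend to zero as $j\to\infty$. Its iterates from $\beta=0$ therefore increase and define stationary chains. Each iterate satisfies $\beta\leq\Gamma(\beta)$, so \eqref{eq:flux} gives $\av{P_{k+1}(\beta)}\leq\Lambda\av{P_k(\beta)}$. The laws are thus tight, and the limit $\tilde\beta$ is a fixed point. Let $\tilde Y_v$ be the corresponding chains, driven by the marks.

\emph{Step 2: most servers are typical.} The birth rate of $\tilde Y_v$ is within $dr_v$ of $\E[b_v(\tilde Y)\mid\cF_v]$. In the proof of Lemma~\ref{lem:compare}, the contribution of births at $v$ is an $\cF_v$-measurable, convex, $1$-Lipschitz function of this rate. By conditional Jensen, that lemma holds with $\tilde Y$ in place of $X$ and an extra term $2d\av r$. Apply it with the homogeneous family. By \eqref{eq:resid} and \eqref{eq:basic}, the resulting distances satisfy $\tilde\cM_{k+1}\leq2d\tilde\cM_k+C\delta$. Lemma~\ref{lem:second}(a), whose proof does not use the dynamics of $X$, gives
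\begin{equation}\label{eq:tilde}
 \av{(\tilde p_k-q_k^*)^2}\leq C^k\delta .
\end{equation}
Let $\omega_v=\sup_k|\tilde p_k(v)-q_k^*|$. Tails decrease in $k$, so $\av{\one_{\omega>\epsilon}}=O(\delta)$ for each fixed $\epsilon>0$. With $\beta^0$ the homogeneous rates at $s=0$,
\[
 \|\tilde\beta_v-\beta^0\|_\infty\leq C\big(|\rho_v-1|+r_v+(K\omega)_v\big).
\]
By Markov's inequality and \eqref{eq:basic}, for each fixed $\epsilon_0>0$ the set $V'=\{v:\|\tilde\beta_v-\beta^0\|_\infty>\epsilon_0\}$ satisfies $\av{\one_{V'}}=O(\delta)$.

\emph{Step 3: a second reference family.} By the product formula for birth--death chains, $\Psi$ extends to a continuously differentiable map from a neighborhood of $(\beta^0,\dots,\beta^0)$ in $\ell_\infty^{d-1}$ into the space of null sequences. Its partial derivatives at that point are positive operators; let $\mathcal T$ be their sum. Differentiating the identity $\beta^s=e^s\Psi(\beta^s,\dots,\beta^s)$ for the homogeneous rates gives $\dot\beta-\mathcal T\dot\beta=\beta^0$, with $\dot\beta\geq0$. The entries of $\beta^0$ are positive and $(\mathcal T\one)_j\to0$. So for large $a$, the bounded sequence $\xi=\one+a\dot\beta$ satisfies $\xi-\mathcal T\xi\geq\frac12$. Hence there is $\epsilon_0>0$ such that, coordinatewise,
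\begin{equation}\label{eq:gap}
 \big|\Psi((\beta^l\pm h^l)_l)-\Psi((\beta^l)_l)\big|\leq s\big(\xi-\tfrac14\big)
\end{equation}
whenever $\|\beta^l-\beta^0\|_\infty\leq\epsilon_0$, $0\leq s\leq\epsilon_0$, and $0\leq h^l\leq s\xi$.

Define $\beta_v^s=(\tilde\beta_v+s\xi)^+$ for $v\notin V'$, and $\beta^s_v=\tilde\beta_v$ for $v\in V'$. If $\epsilon_0$ is small, this is a reference family on $|s|\leq\epsilon_0$, with $L_k\leq C$. For the rest of the proof, $\chi$, $e_k$ and $\cM_k$ refer to this family.

\emph{Step 4: the residual.} By \eqref{eq:gap},
\[
 \big|\Gamma(\beta^{\pm s})_{v,j}-\tilde\beta_{v,j}\big|\leq s\rho_v\big(\xi_j-\tfrac14\big)+Cs(K\one_{V'})_v .
\]
The right side is at most $s(\xi_j-\frac18)$ outside a set $V''\supseteq V'$ that does not depend on $s$ or $j$ and has $\av{(1+\rho)\one_{V''}}=O(\delta)$. Apply Lemma~\ref{lem:rate}. A server outside $V''$ contributes at most $Cr_v+C\min(\sigma_v,\sigma_v^\alpha s^{1-\alpha})$ to $e_k(s)$. A server in $V''$ contributes at most $C(r_v+\sigma_v+s(1+\rho_v))$.

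We now use Proposition~\ref{prop:heavy}. Servers with $\rho_v>A$ contribute at most $C\av{\rho\one_{\rho>A}}$ in total. For the others, $\av{\sigma^2\one_{\rho\leq A}}=o(\delta)$, and $\av{\sigma\one_{V''}\one_{\rho\leq A}}=o(\delta)$ by Cauchy--Schwarz. Therefore, for each fixed $\eta\leq\epsilon_0$,
\[
 \int_0^\eta e_k(s)\,ds\leq C\eta^2\delta+o(\delta).
\]

\emph{Step 5: conclusion.} Let $y_k(\eta)=\limsup(\eta\delta)^{-1}\int_0^\eta\av{\E\chi_k^s}ds$. By Lemma~\ref{lem:compare},
\[
 y_{k+1}(\eta)\leq dA\,y_k(\eta)+d\limsup\av{\rho\one_{\rho>A}}/\delta+C\eta .
\]
Let $\eta\to0$ and then $A\to\infty$. By induction on $k$, $y_k(\eta)\to0$ as $\eta\to0$. But $\chi^s$ is nonincreasing in $s$, so $y_k(\epsilon_0)\leq y_k(\eta)$. Hence $\cM_k=o(\delta)$ for $\eta=\epsilon_0$, and Lemma~\ref{lem:second}(a) gives the second claim.

For the first claim, write
\[
 \av{p_{k+1}-\tilde p_{k+1}}=\lambda\E\mu\Big(\prod_jJ_{U_j,k}\Big)-\lambda\E\mu^\infty\Big(\prod_jI^0_{U_j,k}\Big).
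\]
Replace both measures by $\mu^A$ and $J$ by $J^\flat$. Then apply Lemma~\ref{lem:second}(c), whose hypothesis is \eqref{eq:tilde}. The result is
\[
 |\av{p_{k+1}-\tilde p_{k+1}}|\leq d|\av{p_k-\tilde p_k}|+2(1-\mu^A(1))+o(\delta).
\]
Let $A\to\infty$, using \eqref{eq:basic} and Proposition~\ref{prop:heavy}, and induct on $k$.
\end{proof}

\subsubsection{An entropy inequality}

It remains to show that an inhomogeneous system of independent queues cannot imitate the homogeneous one on average.

\begin{proposition}\label{prop:rigid}
We have $\phi=o(\delta)$.
\end{proposition}

\begin{proof}
Put $\tilde f_k=\tilde p_k/q_k^*$ and $\cH_k=\big\langle(\tilde f_{k+1}^{1/2}-\tilde f_k^{1/2})^2\big\rangle$. By \eqref{eq:hyp} and Propositions~\ref{prop:tail} and~\ref{prop:indep},
\begin{equation}\label{eq:known}
 \av{\tilde f_k}=1+o(\delta),\qquad \widehat\cH_k\leq C^{k+1}.
\end{equation}
A server that occurs in the support of $\mu^\infty$ has $\tilde p_k>0$ for all $k$. Every other server has $\tilde p_1=0$, and its terms involving logarithms below are read as zero.

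Fix $k\geq0$. Let $\tau_v=\tilde p_{k+1}(v)/\tilde p_k(v)$ and $\tilde F=\prod_j\tilde p_k(U_j)$, and define
\[
 w_j=(1-\tau_{U_j})\int_0^1\prod_{l\neq j}\big(t+(1-t)\tau_{U_l}\big)dt .
\]
Detailed balance reads $\tilde p_{k+1}(v)-\tilde p_{k+2}(v)=\lambda d\,\mu_v^\infty(\tilde Fw_1)$. Put $z=\prod_j\tau_{U_j}$. We have $\sum_jw_j=1-z$. Since $(1-\tau)/(t+(1-t)\tau)$ decreases in $\tau$, the $w_j$ are ordered oppositely to the $\tau_{U_j}$. Chebyshev's sum inequality gives $\sum_jw_j\ln\tau_{U_j}\leq\frac1d(1-z)\ln z$.

The function $(1-z)\ln z$ is concave. Moreover $\lambda\mu^\infty(\tilde F)=\av{\tilde p_{k+1}}$ and $\lambda\mu^\infty(\tilde Fz)=\av{\tilde p_{k+2}}$. Exchangeability and Jensen's inequality now yield
\begin{equation}\label{eq:entropy}
 \av{(\tilde p_{k+1}-\tilde p_{k+2})\ln\tau}\leq\frac1d\av{\tilde p_{k+1}-\tilde p_{k+2}}\ln\frac{\av{\tilde p_{k+2}}}{\av{\tilde p_{k+1}}}.
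\end{equation}

Let $g=\ln(\tilde f_{k+1}/\tilde f_k)=\ln\tau-\ln t_k$, so that $g\leq\ell:=d^k\ln(1/\lambda)$. By \eqref{eq:known} and $t_{k+1}=t_k^d$, inequality \eqref{eq:entropy} becomes
\[
 (1-t_{k+1})\av{\tilde f_{k+1}g}\leq t_{k+1}\av{(\tilde f_{k+2}-\tilde f_{k+1})g}+o(\delta).
\]
On the left, $a\ln(a/b)-a+b\geq(\sqrt a-\sqrt b)^2$ gives $\av{\tilde f_{k+1}g}\geq\cH_k-o(\delta)$. On the right, write
\[
 \tilde f_{k+2}-\tilde f_{k+1}=(\tilde f_{k+2}^{1/2}-\tilde f_{k+1}^{1/2})^2+2\tilde f_{k+1}^{1/2}(\tilde f_{k+2}^{1/2}-\tilde f_{k+1}^{1/2}).
\]
From $|g|\leq(2+g^+)|1-e^{-g/2}|$ we get $\tilde f_{k+1}^{1/2}|g|\leq(2+\ell)|\tilde f_{k+1}^{1/2}-\tilde f_k^{1/2}|$. Hence
\[
 (1-t_{k+1})\cH_k\leq t_{k+1}\big(\ell\,\cH_{k+1}+2(2+\ell)\sqrt{\cH_k\cH_{k+1}}\big)+o(\delta).
\]
It follows that $\widehat\cH_k\leq\ve_k\widehat\cH_{k+1}$ for all $k\geq0$. Iterating and using \eqref{eq:known}, we find $\widehat\cH_k=0$ for every $k$.

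As $\tilde f_0=1$, the function $\omega=|\tilde p_1-q_1^*|+|\tilde p_2-q_2^*|$ has $\av{\omega^2}=o(\delta)$. By Proposition~\ref{prop:heavy}, also $\av{\rho\omega^2}=o(\delta)$. Compare the balance equations $\tilde p_1-\tilde p_2=(1-\tilde p_1)\tilde\beta_{v,0}$ and $q_1^*-q_2^*=(1-q_1^*)\beta^0_0$. Since $|\tilde\beta_{v,0}-\rho_v\beta_0^0|\leq C(r_v+(K\omega)_v)$, we obtain
\[
 |\rho_v-1|\leq C\big((1+\rho_v)\omega_v+r_v+(K\omega)_v\big).
\]
Thus $\av{(\rho-1)^2\one_{\rho\leq A}}\leq C_A\av{\omega^2+r+\rho\omega^2}=o(\delta)$. Let $A\to\infty$ and apply Proposition~\ref{prop:heavy} once more.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:final}

Propositions~\ref{prop:heavy} and~\ref{prop:rigid} show that \eqref{eq:hyp} forces $\delta=o(\delta)$. This proves the lower bound in \eqref{eq:main}, and Proposition~\ref{prop:upper} proves the upper bound.

Return to the homogeneous family. By Lemma~\ref{lem:second}(a), $\E|q_k-q_k^*|\leq C\sqrt{\cM_k}+N^{-1/2}$. The entries of $K$ sum to $N$, and those below $1/(2N)$ sum to at most $N/2$. Hence $\kappa\geq1/(4N)$, and $\E|q_k-q_k^*|\leq C\sqrt\delta$.

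Now let $\Lambda\leq\Lambda_0<1$. By \eqref{eq:rec}, $\cM_{k+1}\leq\Lambda_0\cM_k+\ve_k\delta$. Therefore
\begin{equation}\label{eq:sum}
 \sum_k(k+1)\Theta_k\leq C\sum_k(k+1)\cM_k\leq C_{\Lambda_0}\delta .
\end{equation}
With \eqref{eq:rec} this gives $\sum_k|\Delta_k|\leq C_{\Lambda_0}\delta$, which is the first part of \eqref{eq:main2}. The second part follows from \eqref{eq:main} and the next lemma. \qed

\begin{lemma}[$\bigstar$]\label{lem:fluct}
If $\Lambda\leq\Lambda_0<1$, then $cN^{-1/2}\leq\E\|\qq-\qq^*\|_1\leq C_{\Lambda_0}(\delta+N^{-1/2})$.
\end{lemma}

\section{Conclusion}

The defect determines the steady-state meanfield error of JSQ($d$), up to constant factors, on every stable compatibility graph. It depends only on how often single servers and pairs of servers are sampled.

Our results concern the steady state at a fixed load with exponential service times. They do not extend the process-level limit of \cite{RM23} from arbitrary initial states. That limit cannot follow from $\delta\to0$ alone, as two complete graphs started with different occupancies show. The lower bound is proved by contradiction and gives no explicit values of $c$ and $k_0$. Finding the dependence of the constants on $\lambda$ as $\lambda\to1$ remains open.

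\appendix

\section{Proof of Lemma~\ref{lem:up}}

We use a second construction of the dynamics. Each task arrives with its ordered sample and joins the \emph{first} position that attains the minimum. Departures are driven by the death marks. By exchangeability this process has the correct law, and it also preserves the coordinatewise order. Start it in the steady state.

(a) Thin the tasks with $U_1=v$ and $F_k(U)\geq\pi$ to a stream of rate $\lambda\epsilon$. With probability at least $c\epsilon\pi$, three things happen: exactly one of these tasks arrives in $[0,1]$, all its sampled queues have length at least $k$ at time $0$, and none of them has a death mark in $[0,1]$. Then $X_v(1)\geq k+1$.

(b) Argue in the same way with two streams, whose samples begin with $(u,v)$ and $(v,u)$. The two samples involve at most $2d-2$ servers. By association, all of these have length at least $k$ at time $0$ with probability at least $\pi^{2d-2}$.

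(c) Let $\mathcal P$ be the transition operator over time $1$, and write $f\succeq g$ if $f-g$ is increasing. The state at time $1$ is associated given the state at time $0$, so
\[
 \Cov(J_{v,k+1},h)\geq\Cov(\mathcal PJ_{v,k+1},\mathcal Ph).
\]
With probability at least $c$, no event in $[0,1]$ involves the servers on which $h$ depends. For every other realization of the events, $h(X(1))$ is still increasing in $X(0)$. Hence $\mathcal Ph\succeq ch$.

Next, let $\uu$ be in the support of $\mu^2$ with $u_1=v$, and let $0\leq i<n$. Consider the event that the only events in $[0,1]$ involving servers of $\uu$ are $i$ death marks at $v$, followed by one arrival with sample $\uu$. These events are disjoint as $(\uu,i)$ varies, and each has probability at least $c_nN\mu(\uu)$. On such an event, in terms of the initial state,
\[
 \one\{X_v(1)\geq k+1\}=J_{v,k+i+1}+(J_{v,k+i}-J_{v,k+i+1})\prod_{l\geq2}J_{u_l,k}.
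\]
Each of these functions is increasing. Their sum over $i$ is $\sum_{i=1}^{n-1}J_{v,k+i}+J_{v,k+n}\vee\prod_jJ_{u_j,k}$. Hence
\[
 \mathcal PJ_{v,k+1}\succeq c_n\,\mu_v^2\Big(J_{v,k+n}\vee\prod_jJ_{U_j,k}\Big).
\]
By association, the covariance of two increasing functions is monotone in each of them with respect to $\succeq$. This proves (c). \qed

\section{Second-order estimates}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Let $Z^{(u)}$ be obtained by resampling $Y_u$, and let $\pi=\max_u\pro(Y_u\geq j)$. Only samples containing $u$ are affected. So $|Z-Z^{(u)}|\leq CK_{uv}$ and $\E|Z-Z^{(u)}|\leq CK_{uv}\pi^{d-1}$, and therefore $\|Z-Z^{(u)}\|_\alpha\leq CK_{uv}\pi^{(d-1)/\alpha}$. Revealing the $Y_u$ one at a time writes $Z$ as a sum of martingale differences $Z_u$ with $\|Z_u\|_\alpha\leq\|Z-Z^{(u)}\|_\alpha$. Burkholder's inequality \cite{Bur73} and Minkowski's inequality give $\|Z\|_\alpha^2\leq C\sum_u\|Z_u\|_\alpha^2$.
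\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $T_{v,k}=\inf\{s\in[0,\eta]:I^s_{v,k}\neq I^{-s}_{v,k}\}$, with $\inf\emptyset=\infty$. This variable is $\cF_v$-measurable, and $\pro(T_{v,k}\leq t)\leq L_kt$ for all $t\geq0$. Also $\pro(T_{v,k}<\infty)\leq L_k$ and
\[
 D^\flat_{v,k}=D_{v,k}\one\{T_{v,k}<\infty\},\qquad \int_0^\eta\chi^s_{v,k}\,ds=|D_{v,k}|(T_{v,k}\wedge\eta).
\]

(a) For $a>0$, we have $|D^\flat Z|\leq a|D|(T\wedge\eta)+|Z|\one\{T\leq|Z|/a\}$. The mean of the right side is at most $am_{v,k}+L_k\E Z^2/a$. Optimize over $a$. For the second statement take $Z=1$, and use $\E\chi^\eta_{v,k}\leq m_{v,k}/\eta\leq1$.

(b) Split according to which of $T_{v,k}$ and $T_{u,l}$ is larger:
\[
 |D^\flat_{v,k}D^\flat_{u,l}|\leq|D^\flat_{v,k}|\one\{T_{u,l}\leq T_{v,k}\}+|D^\flat_{u,l}|\one\{T_{v,k}\leq T_{u,l}\}.
\]
If $\rho_v\leq A$, the variable $Z(t)=\sum_{u\neq v}K_{uv}\one\{T_{u,l}\leq t\}$ is independent of $\cF_v$. Its mean is at most $AL_lt$ and its variance is at most $\sigma_v^2L_lt$. Hence $\E(Z(t)-(AL_l+\sqrt{L_l})t)^+\leq\sigma_v^2\sqrt{L_l}$. Conditioning on $T_{v,k}$ in this last bound gives
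\[
 \E\big[|D^\flat_{v,k}|Z(T_{v,k})\big]\leq(AL_l+\sqrt{L_l})m_{v,k}+L_k\sqrt{L_l}\,\sigma_v^2 .
\]
Average over $v$, and treat the second term symmetrically.

(c) Expand $\prod_j(I^0_{U_j,k}+D^\flat_{U_j,k})$. The terms with at least two factors $D^\flat$ are bounded by (b). The terms with one such factor sum to $d\av{D_k^\flat Z}$, where $Z_v=\mu_v^A(\prod_{l\geq2}I^0_{U_l,k})$ is independent of $\cF_v$. If $\rho_v>A$, then $Z_v=0$. Otherwise, resampling one server at a time shows that $\operatorname{Var}Z_v\leq C\sigma_v^2$. In both cases
\[
 |\E Z_v-(q_k^*)^{d-1}|\leq|\mu_v^A(1)-1|+d\,\mu_v^A\big(|\E I^0_{U_2,k}-q_k^*|\big).
\]
By \eqref{eq:basic} and the hypothesis, $\av{\E(Z-(q_k^*)^{d-1})^2}\leq C_{A,C'}\delta$. Now apply (a) to $Z_v-(q_k^*)^{d-1}$, followed by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Replacing $J_{v,l}$ by $J^\flat_{v,l}$ costs at most $C\cM_l$. Since $J^\flat_{v,l}\leq I^\eta_{v,l}$, replacing next $J_{u,k}$ by $J^\flat_{u,k}$ costs at most $C(\cR_{k,l}+q_l^\eta\cM_k)\leq\ve_l\delta$. Now write $J^\flat=I^0+D^\flat$ in both arguments, and recall that $\cM_k,\cM_l\leq C\delta$.

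The variables $I^0_{v,l}$ and $I^0_{u,k}$ are independent. For the two mixed terms, apply Lemma~\ref{lem:second}(a) with $Z$ a centered $K$-weighted sum of the $I^0$. This bounds them by $C\sqrt{L_l\cM_l\kappa}$ and $C\sqrt{q_l^*\cM_k\kappa}$. Finally,
\[
 |\Cov(D^\flat_{v,l},D^\flat_{u,k})|\leq\E|D^\flat_{v,l}D^\flat_{u,k}|+C\sqrt{L_l}\,(m_{v,l}+m_{u,k}),
\]
and Lemma~\ref{lem:second}(b) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Part (a) follows from $\Phi(a+b)\leq4\Phi(a)+4\Phi(b)$, $\Phi(a)\leq|a|$, $\Phi(ca)\leq\max(|c|,c^2)\Phi(a)$, and $(h-B)^+\leq\Phi(h-1)$.

For (b), the product minus one is bounded in absolute value by $C_B\sum_j|h_j(U_j)-1|$. It differs from $\sum_j(h_j(U_j)-1)$ by at most $C_B\sum_j(h_j(U_j)-1)^2$. It remains to note that $\av{\rho(h_j-1)^2}$ and $|\av{(\rho-1)(h_j-1)}|$ are both at most $C_B(\phi+\dev{h_j})$.

For (c), $\av h=\mu(Z)$. If $\rho_v\leq2$, write $h_v-1=\mu_v(Z-1)+(\rho_v-1)$ and apply Jensen's inequality to a convex function comparable to $\Phi$. If $\rho_v>2$, use $\Phi(h_v-1)\leq1+2\rho_v+\mu_v(\Phi(Z-1))$.
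\end{proof}

\section{Proof of Lemma~\ref{lem:fluct}}

Let $z_k=q_k-q_k^*$ and $R_k=\lambda a_k(X)-q^*_{k+1}-\zeta_kz_k$, so that $z_0=R_0=0$. Resampling one server at a time shows that $\av{I_k^0}$ and $\mu^2(\prod_jI^0_{U_j,k})$ have variance at most $Cq_k^*/N$. By \eqref{eq:lin},
\[
 \E|R_k|\leq\Theta_k+\ve_k(\delta+N^{-1/2}).
\]
The drift of $z_i$ is $\zeta_{i-1}z_{i-1}-(1+\zeta_i)z_i+z_{i+1}+R_{i-1}-R_i$. Its jumps have size $1/N$ and mean rate at most $2N\E q_i\leq2N\Lambda_0^i$. Apply stationarity to $(z_i^2+\Lambda_0^i/N)^{1/2}$. This gives
\[
 (1+\zeta_i)\E|z_i|\leq\zeta_{i-1}\E|z_{i-1}|+\E|z_{i+1}|+b_i,\qquad b_i=\E|R_{i-1}|+\E|R_i|+C(\Lambda_0^i/N)^{1/2}.
\]
Summing over $i>k$ yields $\E|z_{k+1}|\leq\zeta_k\E|z_k|+\sum_{i>k}b_i$. Since $\zeta_k=\ve_k$, we get $\sum_k\E|z_k|\leq C\sum_iib_i$. The upper bound now follows from \eqref{eq:sum}.

For the lower bound, let $S=\sum_vX_v$ and $e=\E\|\qq-\qq^*\|_1$. Level crossing for $S$ gives $\lambda\pro(S=i-1)=\E[q_1;S=i]$. Subtracting $\lambda\pro(S=i)$ and summing over $i>j$, we find $\lambda\pro(S=j)=\E[z_1;S>j]\leq e$. By Markov's inequality, $S$ lies within $2Ne$ of $N\|\qq^*\|_1$ with probability at least $\frac12$. Hence $\lambda/2\leq(4Ne+1)e$, and $e\geq cN^{-1/2}$. \qed

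\section{Proof of Proposition~\ref{prop:graphs}}

With replacement, $K_{uv}=\frac NM\sum_{w:\,u,v\in\cN_w}|\cN_w|^{-2}$. This matrix is positive semidefinite, with trace $N\gamma$. Its restriction to $\{\rho\leq2\}$ has operator norm at most $2$, and hence squared Frobenius norm at most $2N\gamma$. The remaining entries sum to at most $4N\phi$. Thus $\gamma\leq\kappa\leq3\gamma+4\phi$.

Without replacement, $\rho$ is unchanged. Types of degree at least $d$ contribute at most twice as much to each entry of $K$ as before. The other types contribute at most $Nd\gamma$ in total. Hence $\delta\leq C(\phi+\gamma)$.

Proportional sparsity means that for each $\epsilon>0$, uniformly in $S\subseteq V$, all but $o(M)$ types satisfy $\big||\cN_w\cap S|/|\cN_w|-|S|/N\big|<\epsilon$. Averaging over $w$, with $S=\{\rho>1\}$, gives $\phi\leq\av{|\rho-1|}\to0$. A uniformly random set $S$ has about $N/2$ elements and misses $\cN_w$ with probability $2^{-|\cN_w|}$. So only $o(M)$ types have degree below any fixed bound, and $\gamma\to0$.

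Finally, the subcriticality condition provides a static randomized rule that assigns each sample to one of its members and gives every server a load of at most $\lambda(1+o(1))$. Samples contained in $S$ are assigned within $S$. Hence $\lambda N\mu(S^d)\leq\lambda(1+o(1))|S|$, uniformly in $S$. \qed

\end{document}
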